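\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\mA}{\mathfrak{A}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{Weyl functions of generalised canonical systems related to matrix
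string equations: optimal remainder, smoothness threshold and local uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact size of the remainder in the amplitude representation of the
Weyl functions of generalised canonical systems, and the smoothness at which this
representation breaks down. For signature $(m_1,m_2)$ and interval $[0,r]$, the
remainder has order $z^{-1}\E^{2\I zr}$ if $m_1=m_2$ and order
$z^{-1/2}\E^{\I zr}$ if $m_1>m_2$. In the first case, one derivative of the
coefficient suffices. In the second case, the representation holds with $3/2$
derivatives and fails with any smaller number. A polarised form of
A.~Sakhnovich's identity for the amplitude is shown to be a criterion for two
Hamiltonians to agree on an initial interval.
\end{abstract}

\section{Introduction}\label{intro}
The subject of this paper is the generalised canonical system
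\begin{equation}\label{sys}
w'(x,\la)=\I\la jH(x)w(x,\la),\quad H=\beta^*\beta,\quad
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix}\quad(0\le x\le r).
\end{equation}
Here $m=m_1+m_2$, and $\beta=\begin{bmatrix}\beta_1&\beta_2\end{bmatrix}$ is an
absolutely continuous $m_2\times m$ matrix function with $m_2\times m_k$ blocks
$\beta_k$. We always assume that, almost everywhere,
\begin{equation}\label{beta}
\beta j\beta^*=0,\qquad \beta'j\beta^*=\I I_{m_2}.
\end{equation}
These relations imply that $d:=m_1-m_2\ge0$. For $d=0$, the class contains
matrix string and Schr\"odinger equations \cite{S1}.

A.~Sakhnovich \cite[Theorem 5.1]{S2} proved that, for $\beta$ in the Sobolev
class $W^{2,2}$, each Weyl function $\phi$ of \eqref{sys} satisfies
\begin{equation}\label{old}
\phi(z^2)=\I z\int_0^r\E^{\I zt}\Phi_1(t)dt+
\Big(o(1)+\frac1{\sqrt{\Im(z^2)}}\Big)|z|\,O(\E^{\I zr})
\end{equation}
as $\Im z\to\infty$, $\Re z>0$. The amplitude $\Phi_1\in W^{2,2}$ is unique, and
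\begin{equation}\label{oldid}
\int_0^\xi\Phi_1(\xi-t)\Phi_1(t)^*dt=\xi I_{m_2}\qquad(0\le\xi\le r).
\end{equation}
The model for \eqref{old} is the representation of Simon \cite{Si} and
Gesztesy--Simon \cite{GS} for Schr\"odinger operators (see also \cite{Kr,La}).
There the remainder has twice the exponent, and the potential need only be
integrable. One is thus led to ask whether \eqref{old} holds with
$\E^{2\I zr}$, and whether it holds for all absolutely continuous $\beta$. We
settle both questions.

To state our hypothesis, extend functions on $[0,r]$ by zero and put
\[
\Delta_\delta f(x)=f(x+\delta)-f(x),\qquad
\|f\|_{[\ve]}=\sup_{x}\int_x^{x+\ve}\|f(t)\|dt .
\]
\begin{Dn}\label{DnAdm}
The class $\clb$ consists of the integrable matrix functions $f$ such that
\begin{equation}\label{B}
\|\Delta_\delta f\|_{[\ve]}=o(\delta^{1/2})\quad\text{as }(\delta,\ve)\to(+0,+0).
\end{equation}
We call $\beta$ \emph{admissible} if it has rank $m_2$ everywhere on $[0,r]$ and
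$\beta_1'P\in\clb$, where $P(x)$ is the orthogonal projector of $\BC^{m_1}$ onto
$\ker\beta_1(x)$.
\end{Dn}
\begin{Rk}\label{RkAdm}
If $d=0$, then $P=0$, and so every absolutely continuous $\beta$ of full rank is
admissible. This includes all $\beta\in W^{1,2}$. For any $d$, the function
$\beta$ is admissible if it belongs to $W^{2,1}$, to $W^{3/2,2}$ or to the
H\"older class $C^{3/2}$. See Lemma \ref{LaAdm}.
\end{Rk}

Our main result is Theorem \ref{TmMain}. Put
\begin{equation}\label{rho}
\nu=\begin{cases}2,&d=0,\\1,&d>0,\end{cases}\qquad
\varrho(z)=\Big(1+\frac{\Re z\,\E^{2r\Im z}}{2\|\beta_2(0)^{-1}\|^{2}}\Big)^{-1/2}.
\end{equation}
For admissible $\beta$ we construct an amplitude $\Phi$ such that
\[
\Big\|\phi(z^2)-\I z\int_0^\infty\E^{\I zt}\Phi(t)dt\Big\|\le(2+o(1))\varrho(z)^\nu
\qquad(\Im z\to\infty,\ \Re z>0).
\]
The right-hand side is the exact asymptotics of the diameter of the set of all
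values $\phi(z^2)$, so the remainder is optimal. In particular, the
Gesztesy--Simon exponent is valid if and only if $m_1=m_2$.

Neither part of Definition \ref{DnAdm} can be dropped. For each $m_1>m_2$,
Theorem \ref{TmCounter} gives a function $\beta$ in all the classes $C^s$ and
$W^{s,2}$ with $s<3/2$ for which no amplitude exists, even as a distribution and
on an arbitrarily short interval. The same example shows that $o$ cannot be
replaced by $O$ in \eqref{B}. Example \ref{EeRank} shows that the rank condition
is needed when $m_1=m_2$. We do not claim that admissibility is necessary for an
individual system.

The identity \eqref{oldid} turns out to be the diagonal case of a local
uniqueness criterion. By Theorem \ref{TmLoc}, two admissible systems have the
same Hamiltonian on $[0,\ell]$ if and only if
$\int_0^\xi\Phi(\xi-t)\wt\Phi(t)^*dt=\xi I_{m_2}$ for $0\le\xi\le2\ell$. A local
Borg--Marchenko theorem follows.

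For $d=0$, the exponent $2r$ is to be expected from earlier work, and it is
visible in \cite[Example 6.4]{S2}. Local uniqueness theorems are known for
Schr\"odinger operators \cite{Si,GS2,Ben}, for Dirac systems \cite{CG,FKRS}, for
Schr\"odinger operators with distributional matrix potentials of Miura type
\cite{EGNT} (see also \cite{EGNST}) and for $2\times2$ canonical systems
\cite{LW}. The inverse problem for \eqref{sys} with $d=0$ and $\beta\in W^{2,2}$
is solved in \cite{S3}. As far as we know, \eqref{old} is the only earlier
result of this kind for $d>0$, and that case is our main concern. We do not use
the operator identities of \cite{S2}. Our tools are a change of frame depending
on $|z|$, asymptotic integration in the manner of Levinson \cite{Lev}, and an
adaptation of Bennewitz's Phragm\'en--Lindel\"of argument \cite{Ben}.

Section \ref{Prel} introduces Weyl functions and frames. Solutions are
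estimated in Section \ref{Fund}, and the main theorem is proved in Section
\ref{Main}. Section \ref{Loc} treats local uniqueness, and Section \ref{Sharp}
contains the counterexamples. Two auxiliary lemmas are proved in Appendix
\ref{App}.

\emph{Notations.} We write $\BC_+$ for the open upper half-plane, $|\cdot|$ for
the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix,
$\|\cdot\|_p$ for the $L^p$ norm and $\col$ for a block column. We set
$f^\sharp(z)=f(-\ov z)^*$. The symbols $O$ and $o$ refer to norms. The constant
$C$ may change from line to line and does not depend on $x$, on $z$ or on the
choice of a solution. If $d=0$, blocks with $d$ rows or columns are omitted.

\section{Preliminaries}\label{Prel}
{\bf 1.} Let $W(x,\la)$ be the fundamental solution of \eqref{sys} with
$W(0,\la)=I_m$, and put $Y=\beta W$. Differentiation gives
\begin{gather}
W(x,\ov\la)^*jW(x,\la)=j=W(x,\la)jW(x,\ov\la)^*,\label{symm}\\
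\mA(\la):=W(r,\la)^*jW(r,\la)=j-2\Im\la\int_0^rY(x,\la)^*Y(x,\la)dx.\label{A}
\end{gather}
The set $\cln(r)$ of \emph{Weyl functions} consists of the holomorphic
$m_2\times m_1$ matrix functions $\phi$ on $\BC_+$ such that
\begin{equation}\label{Weyl}
\begin{bmatrix}I_{m_1}&\phi(\la)^*\end{bmatrix}\mA(\la)
\begin{bmatrix}I_{m_1}\\ \phi(\la)\end{bmatrix}\ge0 .
\end{equation}
By \eqref{A}, they are contractive. This is equivalent to
\cite[Definition 2.2]{S2}, where Weyl functions are generated by pairs with
property-$j$: the pair generating $\phi$ is $W(r,\la)\col(I,\phi)$.

Fix $\la\in\BC_+$ and partition $\mA$ in the same way as $j$. We have
$-\mA_{22}(\la)\ge I$ and $\mA_{11}(\ov\la)\ge I$. By \eqref{symm},
$\mA(\la)^{-1}=j\mA(\ov\la)j$, so the Schur complement of $\mA_{22}(\la)$ in
$\mA(\la)$ is $\mA_{11}(\ov\la)^{-1}$. Completing the square, we see that the
matrices satisfying \eqref{Weyl} form a ball $\cld(\la)$ of matrices
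$\phi_c+\rho_l\Theta\rho_r$ with $\|\Theta\|\le1$, where
\begin{equation}\label{ball}
\rho_l=(-\mA_{22}(\la))^{-1/2},\quad \rho_r=\mA_{11}(\ov\la)^{-1/2},\quad
\diam\cld(\la)=2\|\rho_l\|\|\rho_r\|.
\end{equation}
Each $\phi_0\in\cld(\la_0)$ is the value at $\la_0$ of a Weyl function, namely
of the one generated by the constant pair $W(r,\la_0)\col(I,\phi_0)$.

{\bf 2.} A \emph{frame} for $\beta$ is an absolutely continuous $m\times m$
matrix function $G=\col(\beta,\gamma,\eta)$, where $\gamma$ has $d$ rows, such
that
\begin{equation}\label{frame}
GjG^*=\clj:=\begin{bmatrix}0&0&-\I I_{m_2}\\0&I_d&0\\ \I I_{m_2}&0&0\end{bmatrix}.
\end{equation}
The matrix $Q=G'G^{-1}$ satisfies $Q\clj+\clj Q^*=0$. Together with
\eqref{beta}, this gives
\begin{equation}\label{Q}
Q=\begin{bmatrix}a&h&I_{m_2}\\g&b&\I h^*\\q&-\I g^*&-a^*\end{bmatrix},\qquad
b=-b^*,\quad q=q^*,\quad h=\beta'j\gamma^*,
\end{equation}
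with integrable blocks. Conversely, let $Q$ have this form and let $G'=QG$,
$G(0)jG(0)^*=\clj$. Then the first block row of $G$ satisfies \eqref{beta}, and
$G$ is a frame for it.

For a solution $w$ of \eqref{sys}, write $Gw=\col(y,v,u)$. Since
$Gj\beta^*=\col(0,0,\I I)$ and $G^*\clj G=j$, we obtain
\begin{gather}
y'=ay+hv+u,\quad v'=gy+bv+\I h^*u,\quad u'=(q-\la)y-\I g^*v-a^*u,\label{yvu}\\
w^*jw=|v|^2+2\Im(y^*u).\label{form}
\end{gather}

\begin{La}\label{LaAdm}
Every admissible $\beta$ has invertible $\beta_2$ and has a frame with
$h\in\clb$. The assertions of Remark \ref{RkAdm} are valid.
\end{La}
\begin{proof}
By \eqref{beta}, $\beta_1\beta_1^*=\beta_2\beta_2^*=\frac12\beta\beta^*$. Hence
$\beta_2$ is invertible and $P$ is absolutely continuous. The solution of
$U'=(P'P-PP')U$, $U(0)=I$, is unitary and satisfies $UP(0)U^*=P$. So there is an
absolutely continuous $\gamma_1$ with $\gamma_1\gamma_1^*=I_d$ and
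$\gamma_1^*\gamma_1=P$. Then $\gamma=\begin{bmatrix}\gamma_1&0\end{bmatrix}$ and
$\eta=\I(\beta\beta^*)^{-1}\beta j$ define a frame, and
$h=\beta_1'P\gamma_1^*\in\clb$ by Lemma \ref{LaAv}(b).

Suppose that $\beta(x_0)^*f=0$ and $|f|=1$. On an interval $J$ of length
$\delta$ with an endpoint $x_0$ we have
$1=|f^*\beta'j\beta^*f|\le\|\beta'\|\int_J\|\beta'\|$, whence
$\delta\le\|\beta'\|_{[\delta]}^2$. For small $\delta$ this is impossible if
$\beta'\in L^2$, and by Lemma \ref{LaAv}(b) it is impossible if $\beta'\in\clb$.
In the latter case $\beta_1'P\in\clb$ by the same lemma.

It remains to note that $W^{1,1}$, $W^{1/2,2}$ and $C^{1/2}$ are contained in
$\clb$. For $f\in W^{1,1}$ we have $\|\Delta_\delta f\|_1=O(\delta)$. In the
other two cases, the norm of $\Delta_\delta f$ in $L^2(0,r-\delta)$ is
$O(\delta^{1/2})$. The Cauchy--Schwarz inequality then gives
$\|\Delta_\delta f\|_{[\ve]}\le C(\ve\delta)^{1/2}+o(\delta^{1/2})$, where the
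last term comes from the endpoints.
\end{proof}

\section{Fundamental solution}\label{Fund}
{\bf 1.} Fix a frame, and let $\la=z^2$, $\Im z\ge0$ and $\mu:=|z|\ge1$. With a
solution $w$ we associate $X=\col(X_1,X_2,X_3)$, where
\begin{equation}\label{X}
X_1=\frac12\Big(y+\frac u{\I z}\Big),\qquad X_2=\frac v{\sqrt\mu},\qquad
X_3=\frac12\Big(y-\frac u{\I z}\Big).
\end{equation}
Thus $y=X_1+X_3$, $|X|\le C|w|$ and $|w|\le C\mu|X|$. With
$a_\pm=\frac12(a\pm a^*)$, the system \eqref{yvu} becomes
\begin{gather}
X'=(\I z\Lambda+B+R)X,\qquad \Lambda=\diag(I,0,-I),\quad B=\diag(a_-,b,a_-),
\label{Xsys}\\
R=\begin{bmatrix}
\frac q{2\I z}&\frac{\sqrt\mu}2\big(h-\frac{g^*}z\big)&a_++\frac q{2\I z}\\[1mm]
\frac{g-zh^*}{\sqrt\mu}&0&\frac{g+zh^*}{\sqrt\mu}\\[1mm]
a_+-\frac q{2\I z}&\frac{\sqrt\mu}2\big(h+\frac{g^*}z\big)&-\frac q{2\I z}
\end{bmatrix}.\label{R}
\end{gather}
Note that $B^*=-B$. The difficulty lies in the large terms $\sqrt\mu\,h$.

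\begin{Pn}\label{PnX}
{\rm(a)} If $\|\Delta_\delta h\|_1=O(\delta^{1/2})$, then
$|X(x)|\le C\E^{|x-t|\Im z}|X(t)|$ for all $x,t\in[0,r]$.

{\rm(b)} If $h\in\clb$, then {\rm(a)} applies, and there are unitary matrices
$\clo(x,z)$ such that
\begin{align*}
\E^{\I zx}X_1(x)&=\E^{2\I zx}\clo(x,z)X_1(0)+o(1)|X(0)|,\\
\E^{\I zx}X_3(x)&=\clo(x,z)X_3(0)+o(1)|X(0)|
\end{align*}
as $\Im z\to\infty$, uniformly in $\Re z$, $x$ and $w$.

{\rm(c)} If $h\in\clb$ and $X_3(r)=0$, then, in the same sense,
\[
\max_x|X(x)|\le C|X(0)|,\qquad |X_2(r)|\le|X_2(0)|+o(1)|X(0)|.
\]
\end{Pn}
\begin{proof}
Step 1. We remove the smooth part of $h$ by a change of frame. Put
\[
\sigma(x)=\mu\int_x^{x+1/\mu}h(t)dt,\qquad
T=\begin{bmatrix}I&0&0\\-\I\sigma^*&I&0\\-\frac\I2\sigma\sigma^*&\sigma&I\end{bmatrix}.
\]
Then $T\clj T^*=\clj$, and $T^{-1}$ is obtained by replacing $\sigma$ with
$-\sigma$. So $TG$ is another frame for $\beta$. We mark the objects related to
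it with the index $\sigma$. From $Q_\sigma=T'T^{-1}+TQT^{-1}$ we get
\begin{gather*}
h_\sigma=h-\sigma,\qquad
a_\sigma=a+\I(h-\sigma)\sigma^*+\tfrac\I2\sigma\sigma^*,\\
\|g_\sigma\|\le C\Gamma,\qquad\|q_\sigma\|\le C(1+\|\sigma\|)\Gamma,
\end{gather*}
where $\cle_0=\|a\|+\|b\|+\|g\|+\|q\|$ and
\[
\Gamma=(1+\|\sigma\|)\cle_0+\|\sigma'\|+\|h-\sigma\|\|\sigma\|^2+\|\sigma\|^3.
\]
The term $\frac\I2\sigma\sigma^*$ is skew-Hermitian, so it enters $B_\sigma$ and
not $R_\sigma$. Set
\[
\varkappa=\mu^{-1/2}\|\sigma\|_\infty,\qquad
\cle=\cle_0+\mu^{1/2}\|h-\sigma\|+\mu^{-1/2}\big(\|\sigma'\|+\|\sigma\|^3\big).
\]
Under the hypothesis of (a), Lemma \ref{LaAv}(a) shows that $\varkappa$ and
$\|\cle\|_1$ are bounded. Hence $\mu^{-1/2}\Gamma\le C\cle$, and \eqref{R} yields
\begin{equation}\label{Rest}
\|R_\sigma\|\le C\cle,\qquad
\|(R_\sigma)_{kk}\|\le C(\mu^{-1/2}+\varkappa)\cle\quad(k=1,2,3).
\end{equation}
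By \eqref{X}, $X_\sigma=(I+O(\varkappa))X$ and $X=(I+O(\varkappa))X_\sigma$.
Also $X_\sigma(r)=X(r)$, because $\sigma(r)=0$. The Hermitian part of
$\I z\Lambda+B_\sigma$ has norm $\Im z$, so (a) follows from Gronwall's
inequality.

Step 2. Let $h\in\clb$. By Lemma \ref{LaAv}(b), $\varkappa\to0$ and
$\|\cle\|_{[1/\Im z]}\to0$ as $\Im z\to\infty$. In view of \eqref{Rest},
\[
\epsilon(z):=\max_x\int_0^r\E^{-|x-t|\Im z}\|R_\sigma(t)\|dt
+\sum_k\|(R_\sigma)_{kk}\|_1\to0 .
\]
The solution of $U'=B_\sigma U$, $U(0)=I$, is unitary and has the form
$U=\diag(\clo,\clo_2,\clo)$. Put $V=\E^{\I\kappa zx}U^{-1}X_\sigma$, with
$\kappa=1$ for (b) and $\kappa=0$ for (c). Then
\[
V_k'=\I z\,l_kV_k+(U^{-1}R_\sigma UV)_k,\qquad
(l_1,l_2,l_3)=(\kappa+1,\kappa,\kappa-1).
\]
Let $S=\max_x|V(x)|$. If $l_k>0$, we integrate from $0$ and obtain
\begin{equation}\label{Vk}
|V_k(x)-\E^{\I zl_kx}V_k(0)|\le\epsilon S.
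\end{equation}
The case $l_k<0$ occurs only in (c), for $k=3$. There we integrate from $r$ and
obtain $|V_3(x)|\le\epsilon S$. So
$|V_k(t)|\le\E^{-t\Im z}|V(0)|+\epsilon S$ whenever $l_k\ne0$. We substitute
this into the equation with $l_n=0$. Since $\|R_\sigma\|_1$ is bounded and
$\|(R_\sigma)_{nn}\|_1\le\epsilon$,
\begin{equation}\label{Vn}
|V_n(x)-V_n(0)|\le C\epsilon\,(|V(0)|+S).
\end{equation}
For small $\epsilon$ these inequalities give $S\le C|V(0)|$. Now \eqref{Vk} and
\eqref{Vn} prove (b) and (c) for $X_\sigma$. Since $\varkappa\to0$, they also
hold for $X$.
\end{proof}

{\bf 2.} For any frame, introduce the $m_2\times m$ matrix function
\begin{equation}\label{F}
\clf(z)=\begin{bmatrix}\clf_1&\clf_2\end{bmatrix}
=\frac{\E^{\I zr}}2\Big(\beta(r)-\frac{\eta(r)}{\I z}\Big)W(r,z^2).
\end{equation}
It is holomorphic for $z\ne0$, and $\clf(z)w(0)=\E^{\I zr}X_3(r)$.

From here to the end of Section \ref{Loc}, $\beta$ is admissible and the frame
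is chosen with $h\in\clb$. Put $\Phi_0=\beta_2(0)^{-1}\beta_1(0)$. We have
\begin{equation}\label{X0}
X(0)=\tfrac12\col\big(\beta(0)w(0),0,\beta(0)w(0)\big)+O(|z|^{-1/2})|w(0)|.
\end{equation}
Proposition \ref{PnX}(b) therefore gives
$\clf_2=\frac12\clo(r,z)\beta_2(0)+o(1)$. Hence $\clf_2^{-1}$ exists and is
bounded in some half-plane $\Im z\ge c$. We take $c\ge1$ large, and in this
half-plane we define
\[
\psi=-\clf_2^{-1}\clf_1,\qquad
\Psi=\begin{bmatrix}I_{m_1}\\ \psi\end{bmatrix},\qquad
\Upsilon=\begin{bmatrix}\psi^\sharp\\ I_{m_2}\end{bmatrix}.
\]
The range of $\Psi(z)$ consists of the initial values of the solutions with
$X_3(r)=0$.

\begin{Pn}\label{PnPsi}
For $\Im z\ge c$, uniformly in $x$ and with $W,Y$ taken at $\la=z^2$, we have
\begin{gather}
\psi=-\Phi_0+O(|z|^{-1/2}),\qquad \psi\psi^\sharp=I_{m_2},\label{psi}\\
W=O(z\E^{-\I zx}),\qquad W\Upsilon=O(\E^{\I zx}),\label{West}\\
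Y=O(\E^{-\I zx}),\qquad Y\Psi=O(|z|^{-1/2}),\qquad
Y\Upsilon=O(z^{-1}\E^{\I zx}).\label{Yest}
\end{gather}
\end{Pn}
\begin{proof}
The bounds for $W$ and $Y$ follow from Proposition \ref{PnX}(a). Since
$\beta(0)\col(I,-\Phi_0)=0$, that proposition and \eqref{X0} also give
$\clf_1-\clf_2\Phi_0=O(|z|^{-1/2})$. This is the first relation in \eqref{psi}.
It implies that $X(0)=O(|z|^{-1/2})$ for $w(0)=\Psi f$, $|f|=1$. Proposition
\ref{PnX}(c) now yields the bound for $Y\Psi$.

Next, $j\clf^\sharp=-\Upsilon\clf_2^\sharp$, and by \eqref{symm}
\[
W(r,z^2)j\clf^\sharp(z)=\frac{\E^{\I zr}}2\,
j\Big(\beta(r)^*-\frac{\eta(r)^*}{\I z}\Big).
\]
In view of \eqref{frame}, the matrix solution $Wj\clf^\sharp$ has
$X(r)=\frac{\E^{\I zr}}{2z}\col(I,0,0)$. In particular $\clf\Upsilon=0$, which
means that $\psi\psi^\sharp=I$. Proposition \ref{PnX}(a) with $t=r$ gives
$X(x)=O(z^{-1}\E^{\I zx})$ for this solution, and the bounds for $W\Upsilon$ and
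$Y\Upsilon$ follow.
\end{proof}

\section{High energy asymptotics of the Weyl functions}\label{Main}
{\bf 1.} We define the \emph{amplitude} by
\begin{equation}\label{Phi}
\Phi(t)=\Phi_0+\frac1{2\pi}\int_{\Im z=c}\E^{-\I zt}\,
\frac{\psi(z)+\Phi_0}{\I z}\,dz\qquad(t\ge0).
\end{equation}
The fraction is holomorphic and is $O(|z|^{-3/2})$ for $\Im z\ge c$. So the
integral is continuous in $t$ and vanishes for $t\le0$. Fourier inversion and
the inequality $|1-\E^{\I z\tau}|\le\min(2,|z|\tau)$ give
\begin{gather}
\psi(z)=\I z\int_0^\infty\E^{\I zt}\Phi(t)dt\qquad(\Im z>c),\label{Lap}\\
\Phi(0)=\Phi_0,\qquad
\|\Phi(t+\tau)-\Phi(t)\|\le C\tau^{1/2}\E^{c(t+\tau)}\qquad(t,\tau\ge0).\label{Hol}
\end{gather}
If $X_3(r)=0$, then $u(r)=\I zy(r)$, and \eqref{form} becomes
\begin{equation}\label{formr}
w(r)^*jw(r)=|v(r)|^2+2\Re z\,|y(r)|^2 .
\end{equation}
Consequently,
\begin{equation}\label{inball}
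\psi(z)\in\cld(z^2)\qquad(\Re z>0,\ \Im z\ge c).
\end{equation}

{\bf 2.} We now compute the radii \eqref{ball}. By Proposition \ref{PnX}(b) and
\eqref{X0},
\[
\E^{\I zx}Y(x,z^2)=\tfrac12(1+\E^{2\I zx})\clo(x,z)\beta(0)+o(1).
\]
We substitute this into \eqref{A} and use $\Im(z^2)=2\Re z\,\Im z$. For either
sign of $\Re z$, we obtain
\begin{equation}\label{Aas}
\mA(z^2)=j-\tfrac12\Re z\,\E^{2r\Im z}\big(\beta(0)^*\beta(0)+o(1)\big)
\qquad(\Im z\to\infty).
\end{equation}
Let $\la=z^2$ with $\Re z>0$, so that $\ov\la=(-\ov z)^2$. It follows from
\eqref{Aas} that
\begin{equation}\label{left}
\|\rho_l\|=(1+o(1))\varrho(z).
\end{equation}
If $d=0$, then $\beta_1(0)$ is square and has the same singular values as
$\beta_2(0)$. So \eqref{Aas} at the point $-\ov z$ gives
$\|\rho_r\|=(1+o(1))\varrho(z)$.

If $d>0$, choose a unit vector $f\in\BC^{m_1}$ with $\psi(-\ov z)f=0$. Consider
the solution at the point $-\ov z$ with $w(0)=\col(f,0)=\Psi(-\ov z)f$. It has
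$X_3(r)=0$, $X(0)=O(|z|^{-1/2})$ and $u(0)=O(1)$. By \eqref{form},
$|v(0)|=1+o(1)$, and Proposition \ref{PnX}(c) gives $|v(r)|\le1+o(1)$. Using
\eqref{formr} at $-\ov z$, we find
\[
f^*\mA_{11}(\ov\la)f=|v(r)|^2-2\Re z\,|y(r)|^2\le1+o(1).
\]
Since $\mA_{11}(\ov\la)\ge I$, this means that $\|\rho_r\|=1+o(1)$. Thus, in
both cases,
\begin{equation}\label{right}
\|\rho_r\|=(1+o(1))\varrho(z)^{\nu-1}.
\end{equation}

\begin{Tm}\label{TmMain}
Let $\beta$ satisfy \eqref{beta} and be admissible, and let $\nu$ and $\varrho$
be given by \eqref{rho}. Then the amplitude $\Phi$ satisfies \eqref{Hol} and has
the following properties.

{\rm(i)} As $\Im z\to\infty$, uniformly in $\Re z>0$,
\begin{equation}\label{main}
\sup_{\phi\in\cln(r)}\Big\|\phi(z^2)-\I z\int_0^\infty\E^{\I zt}\Phi(t)dt\Big\|
\le\diam\cld(z^2)=(2+o(1))\varrho(z)^\nu .
\end{equation}

{\rm(ii)} For $0<\ell\le\nu r$ and $\phi\in\cln(r)$, in the same domain,
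\begin{equation}\label{trunc}
\phi(z^2)=\I z\int_0^\ell\E^{\I zt}\Phi(t)dt-\E^{\I z\ell}\Phi(\ell)
+O\Big(\frac{|z|\,\E^{-\ell\Im z}}{(\Im z)^{3/2}}+\varrho(z)^\nu\Big).
\end{equation}
The restriction of $\Phi$ to $(0,\ell)$ is the only integrable function for
which $\phi(z^2)-\I z\int_0^\ell\E^{\I zt}\Phi(t)dt=O(z^N\E^{\I z\ell})$ for
some $N$ on some ray $\arg z=\theta\in(0,\pi/2)$.

{\rm(iii)} For all $\xi\ge0$,
\begin{equation}\label{id}
\int_0^\xi\Phi(\xi-t)\Phi(t)^*dt=\xi I_{m_2}.
\end{equation}
\end{Tm}
\begin{proof}
Part (i) follows from \eqref{ball}, \eqref{Lap}, \eqref{inball}, \eqref{left}
and \eqref{right}. To get \eqref{trunc}, write
\[
\I z\int_\ell^\infty\E^{\I zt}\Phi(t)dt=-\E^{\I z\ell}\Phi(\ell)
+\I z\int_\ell^\infty\E^{\I zt}\big(\Phi(t)-\Phi(\ell)\big)dt
\]
and use \eqref{Hol}. The uniqueness follows from Lemma \ref{LaPL}, applied to
the Laplace transform of the difference of two such functions. Finally,
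\eqref{Lap} gives
\[
\psi\psi^\sharp-I=-z^2\int_0^\infty\E^{\I z\xi}
\Big(\int_0^\xi\Phi(\xi-t)\Phi(t)^*dt-\xi I\Big)d\xi ,
\]
so (iii) is equivalent to the second relation in \eqref{psi}.
\end{proof}

\begin{Rk}\label{RkComp}
On a ray $\arg z=\theta\in(0,\pi/2)$, the remainder in \eqref{main} has order
$|z|^{-1}\E^{-2r\Im z}$ for $d=0$ and $|z|^{-1/2}\E^{-r\Im z}$ for $d>0$. The
remainder in \eqref{old} is $o(|z|)\E^{-r\Im z}$. Formula \eqref{trunc} with
$\ell=r$ implies \eqref{old}. Hence, for $\beta\in W^{2,2}$, the function $\Phi$
coincides on $[0,r]$ with the function $\Phi_1$ of \cite{S2}. Beyond $\nu r$, it
may depend on the frame.
\end{Rk}

\begin{Rk}\label{RkOpt}
By \eqref{main}, no function $L(z)$ approximates all Weyl functions with an
error less than $(1+o(1))\varrho^\nu$. Nor can the order be improved by letting
the constants depend on $\phi$. Indeed, suppose that on some ray each
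$\phi\in\cln(r)$ satisfies $\phi(z^2)-L(z)=O(\ve(z)\varrho^\nu)$, where
$0<\ve(z)\to0$. The set $\cln(r)$ is convex, and it is compact under locally
uniform convergence. It is the union of the closed sets
\[
\cln_n=\{\phi\in\cln(r):\ \|\phi(z^2)-L(z)\|\le n\ve(z)\varrho(z)^\nu
\text{ on the ray for }|z|\ge n\}.
\]
By Baire's theorem some $\cln_n$ has an interior point $\phi_0$, and so it
contains $(1-t)\phi_0+t\cln(r)$ for some $t>0$. Then
$t\diam\cld(z^2)\le2n\ve(z)\varrho^\nu$, which contradicts \eqref{main}.
\end{Rk}

\section{Amplitude identity and local uniqueness}\label{Loc}
Let $\beta$ and $\wt\beta$ be admissible, with the same $m_1$, $m_2$ and $r$.
The objects related to $\wt\beta$ are marked with a tilde, and $c$ is chosen
large enough for both systems. We set $E=\col(0,I_{m_2})$.

\begin{Tm}\label{TmLoc}
Let $0<\ell\le r$. Then $H=\wt H$ on $[0,\ell]$ if and only if
\begin{equation}\label{pol}
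\int_0^\xi\Phi(\xi-t)\wt\Phi(t)^*dt=\xi I_{m_2}\qquad(0\le\xi\le2\ell).
\end{equation}
\end{Tm}
\begin{proof}
By \eqref{Lap} and Lemma \ref{LaPL}, the identity \eqref{pol} is equivalent to
\begin{equation}\label{pol2}
\psi\wt\psi^\sharp-I=O(\E^{2\I z\ell})\qquad(\Im z\ge c).
\end{equation}
If $H=\wt H$ on $[0,\ell]$, then $W=\wt W$ there, and \eqref{symm} gives
\[
\psi\wt\psi^\sharp-I=\Upsilon^\sharp j\wt\Upsilon
=\big(W(\ell,z^2)\Upsilon\big)^\sharp j\big(\wt W(\ell,z^2)\wt\Upsilon\big).
\]
So \eqref{pol2} follows from \eqref{West}.

Conversely, assume \eqref{pol2}. On the imaginary axis $f^\sharp=f^*$, and by
\eqref{psi}
\[
(\psi-\wt\psi)(\psi-\wt\psi)^*=2I-\psi\wt\psi^*-\wt\psi\psi^*=O(\E^{2\I z\ell}).
\]
Lemma \ref{LaPL} extends the resulting bound to the half-plane:
\begin{equation}\label{diff}
\psi-\wt\psi=O(\E^{\I z\ell})\qquad(\Im z\ge c).
\end{equation}
Using $\psi\psi^\sharp=\wt\psi\wt\psi^\sharp=I$, one checks block by block that
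\begin{align*}
j={}&\Psi\wt\Psi^\sharp-\big(\Upsilon+\Psi(\wt\psi-\psi)^\sharp\big)E^*\\
&-E\big(\wt\Upsilon^\sharp+(\psi-\wt\psi)\wt\Psi^\sharp\big)
+E(\psi\wt\psi^\sharp-I)E^*.
\end{align*}
Fix $x<\ell$ and substitute this expression into the even entire function
\[
K(z)=Y(x,z^2)\,j\,\wt Y(x,\ov z^{\,2})^*.
\]
By \eqref{Yest}, \eqref{pol2} and \eqref{diff},
\[
K(z)=O\big(|z|^{-1}+\E^{-(\ell-x)\Im z}\big)\qquad(\Im z\ge c).
\]
Thus $K$ tends to zero on the four rays $\arg z=\pm\pi/4,\,\pm3\pi/4$. It has
exponential type by Proposition \ref{PnX}(a). The Phragm\'en--Lindel\"of and
Liouville theorems give $K\equiv0$.

In particular, $\beta(x)j\wt\beta(x)^*=K(0)=0$. So the ranges of $\beta(x)^*$
and $\wt\beta(x)^*$ span a $j$-neutral subspace. Such a subspace has dimension
at most $m_2$, and hence the two ranges coincide. Therefore $\wt\beta=U\beta$ on
$[0,\ell)$, where $U=\wt\beta_2\beta_2^{-1}$ is absolutely continuous. By
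\eqref{beta}, $\I I=\wt\beta'j\wt\beta^*=\I UU^*$. Thus $U$ is unitary and
$\wt H=H$.
\end{proof}

\begin{Tm}\label{TmBM}
Let $\phi\in\cln(r)$, $\wt\phi\in\wt\cln(r)$ and $0<\ell\le r$, and let
$z\to\infty$ along a ray $\arg z=\theta\in(0,\pi/2)$.

{\rm(i)} If $\phi(z^2)-\wt\phi(z^2)=O(z^N\E^{2\I z\ell})$ for some $N$, then
$H=\wt H$ on $[0,\ell]$.

{\rm(ii)} If $H=\wt H$ on $[0,\ell]$, then
$\phi(z^2)-\wt\phi(z^2)=O(\E^{\I\nu z\ell})$.

In particular, a single Weyl function determines $H$ on all of $[0,r]$.
\end{Tm}
\begin{proof}
We write $\phi$ for $\phi(z^2)$. First we show that, for any $d$,
\begin{equation}\label{dir}
(\phi-\psi)\psi^\sharp=O(\E^{2\I zr}).
\end{equation}
Let $|f|=1$ and $p=(\phi-\psi)\psi^\sharp f$, so that
$\col(I,\phi)\psi^\sharp f=\Upsilon f+Ep$. By \eqref{Weyl} and \eqref{West},
\[
0\le(\Upsilon f+Ep)^*\mA\,(\Upsilon f+Ep)
\le C\E^{-2r\Im z}+C|z||p|-\|\rho_l\|^{-2}|p|^2.
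\]
On the ray, $\|\rho_l\|^{-2}\ge C^{-1}|z|\E^{2r\Im z}$ by \eqref{left}. Hence
$|p|\le C\E^{-2r\Im z}$, and \eqref{dir} is proved.

Under the hypothesis of (i), \eqref{main} gives $\psi-\wt\psi=O(\E^{\I z\ell})$
on the ray. So \eqref{diff} holds by Lemma \ref{LaPL}. Now
\[
\psi\wt\psi^\sharp-I=(\psi-\phi)\psi^\sharp+(\psi-\phi)(\wt\psi-\psi)^\sharp
+(\phi-\wt\phi)\wt\psi^\sharp+(\wt\phi-\wt\psi)\wt\psi^\sharp .
\]
We may assume that $N\ge0$. Each term is then $O(z^N\E^{2\I z\ell})$ on the ray,
by \eqref{dir}, \eqref{main}, \eqref{diff} and the hypothesis. Lemma \ref{LaPL}
yields \eqref{pol2}, and Theorem \ref{TmLoc} applies.

Under the hypothesis of (ii), we have \eqref{pol2} and \eqref{diff}. If $d=0$,
then also $\psi-\wt\psi=(\psi\wt\psi^\sharp-I)\wt\psi=O(\E^{2\I z\ell})$. It
remains to use \eqref{main}.
\end{proof}

\begin{Rk}
For $d>0$, the gap between the two exponents in Theorem \ref{TmBM} cannot be
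closed. Remark \ref{RkOpt} shows this for (ii). For (i), take two systems with
$d=0$ whose Hamiltonians agree on $[0,\ell']$ and on no longer interval, and
append $d$ zero columns to $\beta_1$ and $\wt\beta_1$. The Weyl functions
$\begin{bmatrix}\phi&0\end{bmatrix}$ and $\begin{bmatrix}\wt\phi&0\end{bmatrix}$
then differ by $O(\E^{2\I z\ell'})$. This is why the criterion for $d>0$ is
\eqref{pol} and not a bound on $\phi-\wt\phi$.
\end{Rk}

\section{Sharpness of the smoothness conditions}\label{Sharp}
We use a very weak notion of amplitude here. We say that $\phi$ \emph{has an
amplitude} if there are numbers $\ell>0$, $N\ge0$, $\theta\in(0,\pi/2)$ and a
distribution $\Phi$ with compact support in $[0,\infty)$ such that
\begin{equation}\label{weak}
\phi(z^2)-L(z)=O(z^N\E^{\I z\ell})\quad(\arg z=\theta),\qquad
L(z):=\I z\langle\Phi,\E^{\I zt}\rangle .
\end{equation}
The function $L$ is entire and polynomially bounded in $\BC_+$.

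\begin{Tm}\label{TmCounter}
Let $m_1>m_2$ and $r>0$. There is a function $\beta\in C^1[0,r]$ of rank $m_2$
which satisfies \eqref{beta} and has the following properties. The modulus of
continuity of $\beta'$ on $[0,r]$ is $O(\delta^{1/2}\log^2\delta)$, we have
$\|\Delta_\delta\beta'\|_1=O(\delta^{1/2})$, and no function $\phi\in\cln(r)$
has an amplitude.
\end{Tm}
\begin{proof}
We take $a=b=g=q=0$ in \eqref{Q} and define $G$ by
\[
G'=QG,\qquad
G(0)=\begin{bmatrix}I_{m_2}&0&I_{m_2}\\0&I_d&0\\
\frac\I2I_{m_2}&0&-\frac\I2I_{m_2}\end{bmatrix}.
\]
We give the construction for $m_1=2$, $m_2=1$. In general, the function
constructed below is taken as the upper left entry of $h$, and the other entries
are zero. The first components of $y,v,u$ then split off, and the argument
applies to the first row of $\clf$.

Step 1. For a real function $\chi$ supported in $[1,2]$, consider the
Zakharov--Shabat system \cite{ZS}
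\begin{equation}\label{ZS}
\dot Z_2=-\chi Z_3,\qquad \dot Z_3=\zeta Z_3+\tfrac12\chi Z_2\qquad(0\le s\le2),
\end{equation}
where the dot denotes $d/ds$. Write
$Z_3(2)=p_2(\zeta)Z_2(0)+p_3(\zeta)Z_3(0)$. The entire functions $p_2$ and $p_3$
have no common zeros. If $\chi=3\pi/2$ on $[1,2]$, then
\[
p_3(\zeta)=\E^{3\zeta/2}\Big(\cos\vartheta+\frac\zeta{2\vartheta}\sin\vartheta\Big),
\qquad\vartheta^2=\frac{9\pi^2}8-\frac{\zeta^2}4 .
\]
This function is not identically zero, and it vanishes at $\zeta=3\pi/2$, where
$\vartheta=3\pi/4$. We approximate this $\chi$ in $L^1$ and use Hurwitz's
theorem. In this way we fix a real $\chi\in C_0^\infty(1,2)$ and a closed disc
$D\subset\{\Re\zeta>0\}$ such that $p_3$ vanishes at the centre of $D$,
$p_3\ne0$ on $\partial D$, and $p_2\ne0$ on $D$.

Step 2. For large $\omega$, put $\tau=(\log\omega)^{-2}$ and
\[
h_\omega(x)=\omega^{-1/2}\tau^{-1}\chi(x/\tau)\E^{\I\omega x},\qquad
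D_\omega=\{-\omega+\I\zeta/\tau:\ \zeta\in D\}.
\]
Fix $h^0\in C_0^\infty(0,r)$, and let $h=h^0+h_\omega$,
$z=-\omega+\I\zeta/\tau\in D_\omega$ and $\omega\to\infty$. Then
$\Im z\to\infty$, and eventually $h^0=0$ on $[0,2\tau]$. On this interval set
$x=\tau s$ and $Z=\col(\E^{\I\omega x}X_1,X_2,\E^{-\I\omega x}X_3)$. The system
\eqref{Xsys} becomes
\begin{align*}
\dot Z_1&=-\zeta Z_1+\tfrac12\alpha_1\chi\E^{2\I\omega\tau s}Z_2,\\
\dot Z_2&=\alpha_2\chi\big(\E^{-2\I\omega\tau s}Z_1-Z_3\big),\\
\dot Z_3&=\zeta Z_3+\tfrac12\alpha_1\chi Z_2,
\end{align*}
where $\alpha_1=(|z|/\omega)^{1/2}\to1$ and $\alpha_2=-z(|z|\omega)^{-1/2}\to1$.
The coefficients are bounded. Since $\omega\tau\to\infty$, their primitives
converge uniformly to those of \eqref{ZS} supplemented by
$\dot Z_1=-\zeta Z_1$. By integration by parts and Gronwall's inequality, the
fundamental solutions converge too, uniformly in $\zeta\in D$.

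On $[2\tau,r]$, $X$ coincides with the solution $X^0$ of the system with
coefficient $h^0$ and with $X^0(0)=\E^{-2\I z\tau\Lambda}X(2\tau)$. Here
$|X^0(0)|\le C|X(0)|$ and $X_3^0(0)=\E^{-2\zeta}Z_3(2)$. Proposition
\ref{PnX}(b), applied to $X^0$, gives
\[
|\clf(z)w(0)|=|\E^{-2\zeta}|\,\big|p_2(\zeta)X_2(0)+p_3(\zeta)X_3(0)\big|
+o(1)|X(0)|.
\]
For $w(0)=\col(0,0,1)$ we have $X(0)\to\col(\frac12,0,\frac12)$. For
$w(0)=\col(0,1,0)$ we have $X(0)=\col(0,|z|^{-1/2},0)$. Hence, uniformly on
$D_\omega$,
\[
|\clf_2|=\tfrac12|\E^{-2\zeta}p_3|+o(1),\qquad
\|\clf_1\|\ge|z|^{-1/2}\big(|\E^{-2\zeta}p_2|+o(1)\big).
\]
Let $z_\omega$ be the centre of $D_\omega$. For large $\omega$ we obtain
\begin{equation}\label{open}
|\clf_2(z_\omega)|<\min_{\partial D_\omega}|\clf_2|,\qquad
\min_{z\in D_\omega}|z|\,\|\clf_1(z)\|>1.
\end{equation}

Step 3. For a fixed $\omega$, the inequalities \eqref{open} survive
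perturbations of $h$ which are small in $L^1$. Moreover,
\begin{align*}
\|h_\omega\|_1+\omega^{-1}\|h_\omega'\|_1&\le C\omega^{-1/2},\\
\|h_\omega\|_\infty+\omega^{-1}\|h_\omega'\|_\infty&\le C\omega^{-1/2}\log^2\omega .
\end{align*}
We choose $\omega_n\ge2\omega_{n-1}$ inductively, applying Step 2 with
$h^0=\sum_{k<n}h_{\omega_k}$. Let $\ve_n$ be the size of the perturbations
allowed at the $n$th stage. We also require that
$\|h_{\omega_n}\|_1<2^{-n}\min_{k<n}\ve_k$. Then $h=\sum_nh_{\omega_n}$
satisfies \eqref{open} for every $\omega=\omega_n$. By the minimum modulus
principle, there are points $z_n\in D_{\omega_n}$ with
\begin{equation}\label{zn}
\clf_2(z_n)=0,\qquad\|\clf_1(z_n)\|>|z_n|^{-1},\qquad
\Im z_n\ge C^{-1}\log^2|z_n|.
\end{equation}
Since the sequence $\omega_n$ is lacunary,
\[
\|\Delta_\delta h\|_1\le C\sum_n\min(\omega_n^{-1/2},\delta\omega_n^{1/2})
=O(\delta^{1/2}).
\]
In the same way, $\|\Delta_\delta h\|_\infty=O(\delta^{1/2}\log^2\delta)$. We
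have $\beta'=h\gamma+\eta$, where $\eta$ is constant and $\gamma\in C^1$. So
$\beta$ has the stated smoothness.

Step 4. Suppose that some $\phi\in\cln(r)$ satisfies \eqref{weak}. We may assume
that $\ell\le r$ and $N\ge1$. By Proposition \ref{PnX}(a), $\clf$ is bounded for
$\Im z\ge1$. So $f=\clf_1+\clf_2L$ is holomorphic and polynomially bounded
there.

Let $w(0)=\col(I,\phi(z^2))e$, where $|e|=1$ and $\arg z=\theta$. By \eqref{A}
and \eqref{Weyl}, $2\Im(z^2)\int_0^r|y|^2dx\le1$. Hence
\[
w(r)=w(0)+\I z^2\int_0^rj\beta^*y\,dx=O(z).
\]
It follows from \eqref{F} that $\clf_1+\clf_2\phi=O(z\E^{\I zr})$ on the ray.
Together with \eqref{weak}, this gives $f=O(z^N\E^{\I z\ell})$ on the ray. By
Lemma \ref{LaPL}, $\|f(z)\|\le C|z|^M\E^{-\ell\Im z}$ for some $M$ and all $z$
with $\Im z\ge1$. As $f(z_n)=\clf_1(z_n)$, this contradicts \eqref{zn} for large
$n$.
\end{proof}

Remark \ref{RkAdm} and Theorems \ref{TmMain} and \ref{TmCounter} show that, for
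$m_1>m_2$, amplitudes exist for all systems with $\beta\in W^{s,2}$ if and only
if $s\ge3/2$. The same is true in the scale $C^s$. For $m_1=m_2=1$, the next
example shows that $W^{1,2}$ in Remark \ref{RkAdm} cannot be replaced by
$W^{1,p}$ with $p<2$.

\begin{Ee}\label{EeRank}
The function $\beta^0=\begin{bmatrix}x^{(1+\I)/2}&x^{(1-\I)/2}\end{bmatrix}$
satisfies \eqref{beta} and belongs to $W^{1,p}$ for all $p<2$, but
$\beta^0(0)=0$. On $(0,\infty)$ we may take $\eta=(\beta^0)'$. Then
$y=\beta^0w$ satisfies $-y''-y/(2x^2)=z^2y$, and $w^*jw=2\Im(\ov yy')$.

For $\Re z>0$, $\Im z>0$, the solution $y=\sqrt x\,H^{(1)}_{\I/2}(zx)$ decays at
infinity. Since $w^*jw$ is nonincreasing, it is nonnegative for this solution,
and so $\phi^0=w_2(0)/w_1(0)$ is a Weyl function. The Hankel function
$H^{(1)}_{\I/2}$ is proportional to $J_{-\I/2}-\E^{\pi/2}J_{\I/2}$. Comparing
the behaviour of $y$ and $\beta^0w(0)$ as $x\to0$, we find
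\[
\phi^0(z^2)=c_0z^{-\I},\qquad|c_0|=\E^{-\pi/2}.
\]
Now put $\alpha=\E^{-\pi/4}$ and
\[
\beta=\frac1{\sqrt{1-\alpha^2}}\,\beta^0\begin{bmatrix}1&\alpha\\ \alpha&1\end{bmatrix}.
\]
The constant factor is $j$-unitary. So $\beta$ satisfies \eqref{beta} and has
the Weyl function $\phi=(\phi^0-\alpha)/(1-\alpha\phi^0)$.

If \eqref{weak} held for $\phi$, Lemma \ref{LaPL} would show that
\[
f(z)=(1-\alpha c_0z^{-\I})L(z)-(c_0z^{-\I}-\alpha)
\]
decays exponentially on the ray $\arg z=3\pi/4$. However, $\alpha c_0z^{-\I}=1$
along an unbounded sequence on this ray, and there $f=\alpha-1/\alpha\ne0$. Thus
$\phi$ has no amplitude.
\end{Ee}

\appendix
\section{Auxiliary estimates}\label{App}
For an integrable $f$ on $[0,r]$, extended by zero, and $0<\delta\le1$, put
\[
f_\delta(x)=\frac1\delta\int_x^{x+\delta}f(t)dt,\qquad
e_\delta(x)=\delta^{-1/2}\|f(x)-f_\delta(x)\|+\delta^{1/2}\|f_\delta'(x)\|.
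\]
\begin{La}\label{LaAv}
{\rm(a)} If $\|\Delta_\delta f\|_1=O(\delta^{1/2})$, then
\[
\|f_\delta\|_\infty=O(\delta^{-1/2}),\qquad
\|f_\delta\|_3^3=O(\delta^{-1/2}),\qquad\|e_\delta\|_1=O(1).
\]
{\rm(b)} If $f\in\clb$, then {\rm(a)} applies, the first two bounds hold with
$o$ in place of $O$, and $\|e_\delta\|_{[\ve]}\to0$ as $(\delta,\ve)\to(0,0)$.
Moreover, $\|f\|_{[\delta]}=o(\delta^{1/2})$, and $fM\in\clb$ for each
absolutely continuous matrix function $M$.
\end{La}
\begin{proof}
If $f\in\clb$, we cover $[-1,r]$ by intervals of a small fixed length and see
that the hypothesis of (a) holds. The assertions about $e_\delta$ follow from
\[
f_\delta'=\delta^{-1}\Delta_\delta f,\qquad
f_\delta-f=\delta^{-1}\int_0^\delta\Delta_tf\,dt.
\]
Next, $f_{2t}(x)-f_t(x)=\frac1{2t}\int_x^{x+t}\Delta_tf$. Therefore
\[
\|f_{2t}-f_t\|_1\le Ct^{1/2},\qquad
\|f_{2t}-f_t\|_\infty\le\epsilon(t)t^{-1/2},\qquad
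\epsilon(t):=t^{-1/2}\|\Delta_tf\|_{[t]},
\]
and so $\|f_{2t}-f_t\|_3\le C\epsilon(t)^{2/3}t^{-1/6}$. The function $\epsilon$
is bounded, and in case (b) it tends to zero as $t\to0$. We sum these estimates
over $t=2^k\delta\le1$, $k\ge0$. The sums are dominated by geometric series, and
the remaining function $f_t$ with $t>1$ is bounded in $L^\infty$ and in $L^3$.
This gives the bounds for $\|f_\delta\|_\infty$ and $\|f_\delta\|_3$ in both
cases.

In case (b), we now have
$\|f\|_{[\delta]}\le\|f-f_\delta\|_{[\delta]}+\delta\|f_\delta\|_\infty
=o(\delta^{1/2})$. Extend $M$ by constants outside $[0,r]$. Then
$\Delta_\delta(fM)=(\Delta_\delta f)M(\cdot+\delta)+f\Delta_\delta M$, and
Fubini's theorem gives
$\|f\Delta_\delta M\|_1\le\|M'\|_1\|f\|_{[\delta]}=o(\delta^{1/2})$. Hence
$fM\in\clb$.
\end{proof}

The second lemma is a standard consequence of the Phragm\'en--Lindel\"of theorem.
\begin{La}\label{LaPL}
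Let $\ell>0$, and let $f$ be holomorphic and $O(z^M)$ in a half-plane
$\Im z\ge c>0$. If $f=O(z^N\E^{\I z\ell})$ for some $N$ on one ray
$\arg z=\theta\in(0,\pi)$, then $f=O(z^M\E^{\I z\ell})$ in the whole half-plane.
If $f(z)=\int_0^\infty\E^{\I zt}F(t)dt$ with $\E^{-ct}F\in L^1$, then these
estimates hold if and only if $F=0$ almost everywhere on $(0,\ell)$.
\end{La}
\begin{proof}
Let $0<\ell'<\ell$. The function $z^{-M}\E^{-\I z\ell'}f$ has exponential type
and is bounded on the line $\Im z=c$ and on the ray. The ray divides the
half-plane into two angles of opening less than $\pi$, so the function is
bounded in the half-plane. It is then bounded by its supremum on the line, and
we let $\ell'\to\ell$.

In the second assertion, sufficiency is clear. For necessity, take $M=0$. The
entire function $\int_0^\ell\E^{\I z(t-\ell)}F(t)dt$ is then bounded in $\BC$
and tends to zero as $z\to-\I\infty$. Hence it vanishes.
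\end{proof}

\end{document}
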